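# The exact topological Dirac equation on lattices and its smallest spinor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many components a local lattice Dirac Hamiltonian needs if all its bands are to obey the relativistic dispersion relation of the topological Dirac equation. This means that its square must equal the graph Laplacian plus $m_0^2$ on every component. The directional topological Dirac equation misses this requirement because it has flat bands. The known operators that meet it have $2^d$ components per node in dimension $d$. For every mass $m_0>0$ we prove that $2^{\lceil 2d/3\rceil}$ components suffice and that $2^{\lceil d/2\rceil}$ are necessary. On the cubic lattice the minimum is therefore four, so one signal on the nodes and one on the links are enough. For transcendental masses the construction is also optimal in dimensions $2$, $4$ and $6$. On the square lattice we find all the masses for which two components suffice. They form a dense countable set given by singular moduli of elliptic integrals, and the corresponding Hamiltonians are always Chern insulators.

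## Introduction

The topology of a network shapes the dynamics of signals living on its nodes and links. The topological Dirac equation of Bianconi [1] couples these signals into a single wave function, the topological spinor. Its energies obey a relativistic dispersion relation, in which the squared momentum is an eigenvalue of the graph Laplacian. The equation has since been used to formulate gauge theories, mass generation and the coupling of matter to geometry [2–4].

On lattices of dimension $d>1$, however, only part of this spinor propagates. To distinguish the three directions of the cubic lattice, Ref. [1] doubles the spinor to eight components per node. Four of the resulting eight bands are flat, with energy $-m_0$. It is natural to ask for the smallest spinor on which every band is relativistic.

The standard local lattice Dirac Hamiltonians fall into two families. The naive and Wilson Hamiltonians keep the spinor of the continuum but alter the dispersion relation (see Ref. [5]). The staggered [6], Dirac–Kähler [7] and Hodge–Dirac [8] Hamiltonians square exactly to the lattice Klein–Gordon operator, but they use one component for each of the $2^d$ cells attached to a node. In dimensions two and three this is twice the continuum value [5]. Recently Kato, Parra and Richard [9] showed that the node–link operator has a spurious flat band on every periodic planar graph, and removed it by adding the faces. On the square lattice this again gives $2^d$ components. To our knowledge no exact local Hamiltonian with fewer components has been found.

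In this work we construct such Hamiltonians for every positive mass and every $d\ge3$, and we prove lower bounds that hold for any hopping range. On the cubic lattice we halve the spinor of Refs. [1,5–8], remove all the flat bands of Ref. [1], and show that no further reduction is possible.

Several of our tools come from earlier work. The link between sums of three squares of rational functions and extra line bundles on a double cover is due to Colliot-Thélène [10] and was developed by Benoist [11]. Obtaining a self-adjoint matrix from a trace form is a classical method (see Ref. [12]). One of the two K3 surfaces that we use is the Fermi surface studied by Peters and Stienstra [13]. Our lower bound follows the topological approach of Adams, Lax and Phillips [14,15].

The paper is organized as follows. In Sec. 1 we define the exact Dirac equation and state the results. In Sec. 2 we derive the lower bounds. In Sec. 3 we construct two-component square roots in two variables. In Sec. 4 we use them on lattices of dimension $d\ge3$. In Sec. 5 we solve the case $d=2$. Sec. 6 contains the conclusions.

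## 1. Exact Dirac equation on lattices

### 1.1 Exact Dirac Hamiltonians

We consider the lattice $\mathbb Z^d$ with graph Laplacian $\mathbf L_{[0]}$, a mass $m_0>0$, and the equation $\mathrm i\partial_t\psi=\mathcal H\psi$ for a spinor with $n$ components per node.

A translation-invariant operator of finite range is a matrix over the ring $R_d=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$, where $z_j=e^{\mathrm ik_j}$ is the shift in direction $j$. The adjoint $\dagger$ is the transpose combined with $a^\star(z)=\overline{a(1/\bar z)}$. The operator $\mathbf L_{[0]}+m^2$ corresponds to

$$f_{d,m}=m^2+\sum_{j=1}^d\left(2-z_j-z_j^{-1}\right).\tag{1}$$

We call an $n\times n$ matrix $\mathcal H$ over $R_d$ an *exact Dirac Hamiltonian* if

$$\mathcal H^\dagger=\mathcal H,\qquad \mathcal H^2=f_{d,m_0}\mathbf I_n.\tag{2}$$

All its bands satisfy $E^2=m_0^2+\sum_j4\sin^2(k_j/2)$, which is the dispersion relation of Ref. [1]. Hence there are no flat bands, and $|E|$ has a single minimum in the Brillouin zone. Since Eq. (2) is a polynomial identity, it also holds on every finite lattice with periodic boundary conditions.

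Translation invariance is not a restriction. Suppose that a self-adjoint operator of finite range on $\mathbb Z^d$ squares to $\mathbf L_{[0]}+m_0^2$, and let $h_{\mathbf a}(\mathbf r)$ be its block between the nodes $\mathbf r$ and $\mathbf r+\mathbf a$. The operator is bounded and commutes with $\mathbf L_{[0]}$, so

$$\sum_j\left[h_{\mathbf a-\mathbf e_j}(\mathbf r+\mathbf e_j)-h_{\mathbf a-\mathbf e_j}(\mathbf r)+h_{\mathbf a+\mathbf e_j}(\mathbf r-\mathbf e_j)-h_{\mathbf a+\mathbf e_j}(\mathbf r)\right]=0.$$

This expresses the finite difference of $h_{\mathbf a-\mathbf e_1}$ in direction 1 through translates of the $h_{\mathbf b}$ with $b_1\ge a_1$. By descending induction on $a_1$, each $h_{\mathbf a}$ is a polynomial in $r_1$. Being bounded, it does not depend on $r_1$. The same holds in the other directions.

### 1.2 The number of components

Let $n_d(m_0)$ be the least $n$ for which Eq. (2) has a solution. We prove the following three results.

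**(I)** *For every $d\ge1$ and every $m_0>0$,*

$$2^{\lceil d/2\rceil}\le n_d(m_0)\le2^{\lceil 2d/3\rceil}.\tag{3}$$

*The size of any exact Dirac Hamiltonian is a multiple of $2^{\lceil d/2\rceil}$. If $m_0$ is transcendental, it is a multiple of $2^{\lfloor d/2\rfloor+1}$.*

**(II)** *For every $m_0>0$ we have $n_3(m_0)=4$. The topological spinor formed by one 0-cochain and one 1-cochain carries an exact Dirac Hamiltonian if and only if $d=1$ or $d=3$.*

**(III)** *Let $K(s)$ be the complete elliptic integral of the first kind with modulus $s$, and let $K'(s)=K(\sqrt{1-s^2})$. Define $s\in(0,\sqrt2-1)$ by*

$$m_0=\frac{1-2s-s^2}{\sqrt{s(1-s^2)}}.\tag{4}$$

*Then $n_2(m_0)=2$ if and only if*

$$\frac{K'(s)^2}{2K(s)^2}=1+\frac pq\tag{5}$$

*for positive integers $p,q$ with $p$ odd. Otherwise $n_2(m_0)=4$. If $p/q$ is in lowest terms, each band of any two-component solution has Chern number equal to an odd multiple of $q$.*

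The table compares these bounds with the earlier constructions.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Components in Refs. [5–8] | 2 | 4 | 8 | 16 | 32 | 64 |
| Upper bound, every $m_0>0$ | 2 | 4 | 4 | 8 | 16 | 16 |
| Lower bound, transcendental $m_0$ | 2 | 4 | 4 | 8 | 8 | 16 |

## 2. Lower bounds on the size of the spinor

### 2.1 Arbitrary mass

The obstruction appears at imaginary wave-numbers. Write $f=f_{d,m_0}=\mu-\sum_j(z_j+z_j^{-1})$ with $\mu=m_0^2+2d$, and consider

$$X=\{(w,z)\in\mathbb C\times(\mathbb C^*)^d:\ w^2=f(z)\}.$$

For any complex $\mu\notin[-2d,2d]$ this hypersurface is smooth and connected.

We differentiate $(\mathcal H+w)(\mathcal H-w)=(f-w^2)\mathbf I_n$ at a point of $X$, in a direction transverse to $X$. This gives

$$(\mathcal H+w)(\mathcal H-w)'+(\mathcal H+w)'(\mathcal H-w)=c\,\mathbf I_n,\qquad c\ne0.$$

Therefore at every point of $X$

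$$\mathcal E:=\ker(\mathcal H-w)=\operatorname{im}(\mathcal H+w).\tag{6}$$

The ranks of $\mathcal H\pm w$ are lower semicontinuous and add up to $n$, so they are constant. They are exchanged by $w\to-w$. Hence $\mathcal E$ is a vector bundle of rank $n/2$.

Now take $z_j=e^{\kappa_j}$ with $\kappa_j$ real, and put $t_j=2\sinh(\kappa_j/2)$, so that $f=m_0^2-|\mathbf t|^2$. The points of $X$ of this form with $w$ real make up the $d$-dimensional sphere

$$\Sigma:\quad w^2+|\mathbf t|^2=m_0^2.$$

By Hermiticity, $\mathcal H(e^{-\kappa})$ is the conjugate transpose of $\mathcal H(e^{\kappa})$. Eq. (6) then shows that the fibres of $\mathcal E$ at antipodal points of $\Sigma$ are orthogonal complements in $\mathbb C^n$. Thus, if $\pi:\Sigma\to\mathbb{RP}^d$ is the double cover, the direct image $\pi_*\mathcal E$ is trivial of rank $n$.

Let $\eta$ be the complexified tautological line bundle of $\mathbb{RP}^d$. Adams [14] proved that $\eta-1$ has order $2^{\lfloor d/2\rfloor}$ in complex K-theory. Since $\pi^*\eta$ is trivial, we have $\eta\otimes\pi_*\mathcal E\cong\pi_*\mathcal E$. Hence $n(\eta-1)=0$, and $2^{\lfloor d/2\rfloor}$ divides $n$.

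If $\mathcal E$ is stably trivial on $\Sigma$, we obtain more. In this case $n=[\pi_*\mathcal E]=\frac n2(1+\eta)$, so

$$2^{\lfloor d/2\rfloor+1}\ \text{divides}\ n.\tag{7}$$

Every complex bundle on a sphere of odd dimension is stably trivial. It follows that $2^{\lceil d/2\rceil}$ divides $n$ for all $d$.

### 2.2 Transcendental mass

We now prove Eq. (7) for even $d$ and transcendental $m_0$. For a $d$-cycle $\Gamma$ in $X$, let $c(\Gamma)$ be the integral over $\Gamma$ of the Chern character of $\mathcal E$. The Chern character is injective on the K-theory of a sphere, so it suffices to show that $c(\Sigma)=0$.

Fix the size and the range of $\mathcal H$, drop Hermiticity, and let $\mu$ be complex. The pairs $(\mu,\mathcal H)$ with $\mathcal H^2=f\mathbf I_n$ form an affine variety over $\mathbb Q$, whose irreducible components are defined over $\overline{\mathbb Q}$. Our solution has transcendental $\mu$. Hence $\mu$ is non-constant on a component containing it, and so on some irreducible curve through it.

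Our solution therefore deforms along a multivalued algebraic function $\mathcal H(\mu)$, which can be continued along any path avoiding a finite set. Eq. (6) defines $\mathcal E$ whenever $X$ is smooth. The number $c(\Gamma)$ is constant when $\Gamma$ is transported continuously along the path.

For $\mu\notin[-2d,2d]$, the part of $X$ above $|z_1|=\dots=|z_d|=1$ consists of two tori $T_\pm$. We claim that $c(T_\pm)=0$ on every branch of $\mathcal H(\mu)$.

To see this, continue the branch to $\mu\to+\infty$ without crossing the segment. There its coefficients are Puiseux series in $1/\mu$. Choose a minor $g_1+g_2w$ of $\mathcal H+w$, of order $n/2$, that is not identically zero on $X$. Then $g=g_1^2-g_2^2f$ is a non-zero Laurent polynomial in $z$.

Choose $a_j\in(0,1)$ such that $1,a_1,\dots,a_d$ are linearly independent over $\mathbb Q$. On the torus $|z_j|=\mu^{a_j}$, the terms of $g$ grow like distinct powers of $\mu$. For large $\mu$ one term dominates, so $g$ has no zero and $\mathcal E$ is trivial above this torus. Moreover $\operatorname{Re}f>0$ throughout the region $1\le|z_j|\le\mu^{a_j}$, so $T_\pm$ can be deformed within $X$ to lie above this torus. This proves the claim.

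At $\mu=2d$ the hypersurface acquires an ordinary double point, whose vanishing sphere is $\Sigma$. This sphere meets $T_+$ transversally in one point. By the Picard–Lefschetz formula [16], a small loop around $\mu=2d$ carries $T_+$ to $T_+\pm\Sigma$ and $\Sigma$ to $-\Sigma$.

We continue our solution to such a loop, staying close to the real axis, and then go around it. Since $c(T_+)=0$ on both the initial and the final branch, we obtain $c(\Sigma)=0$. This completes the lower bounds in (I).

## 3. Two-component square roots in two variables

In this section we write $x=z_1$, $y=z_2$ and $R=R_2$.

### 3.1 Factorization of positive matrices

We need the following auxiliary fact. *If $\mathbf G\in GL_2(R)$ is Hermitian and positive definite on $|x|=|y|=1$, then*

$$\mathbf G=\mathbf P^\dagger\mathbf P\quad\text{for some }\mathbf P\in GL_2(R).\tag{8}$$

Related factorizations are known with factors that are rational in one variable [17] or rectangular [18]. We need a square polynomial factor, so we give a proof. It first finds a rational factor and then removes its poles, by the strong approximation method familiar from quadratic forms.

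The determinant of $\mathbf G$ is a positive monomial, hence a constant, which we scale to 1. Let $\mathbb K=\mathbb C(x)$. The Birkhoff factorization, valid over any field [19], gives

$$\mathbf G=\mathbf G_-\operatorname{diag}(y^{-a},y^{a})\,\mathbf G_+$$

with $a\ge0$, $\mathbf G_+\in GL_2(\mathbb K[y])$ and $\mathbf G_-\in GL_2(\mathbb K[y^{-1}])$.

Suppose that $a>0$, and let $\mathbf u$ be the first column of $\mathbf G_+^{-1}$. Then $\mathbf u^\dagger\mathbf G\mathbf u$ contains only negative powers of $y$. Being self-adjoint it vanishes, contrary to positivity. So $a=0$.

The Hermitian matrix $(\mathbf G_+^\dagger)^{-1}\mathbf G\mathbf G_+^{-1}=(\mathbf G_+^\dagger)^{-1}\mathbf G_-$ has entries in $\mathbb K[y^{-1}]$, and therefore in $\mathbb K$. We diagonalize it by completing the square. By the Fejér–Riesz theorem, a rational function that is non-negative on the unit circle has the form $r^\star r$. Hence $\mathbf G=\mathbf P^\dagger\mathbf P$ with $\mathbf P\in GL_2(\mathbb K[y^{\pm1}])$. Since $(\det\mathbf P)^\star\det\mathbf P=1$, we may divide the first row by $\det\mathbf P$ and assume that $\det\mathbf P=1$.

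The matrix $\mathbf P$ is bounded on the unit torus, so it has no poles on $|x|=1$. Since $\mathbf P^\dagger=\mathbf G\mathbf P^{-1}$, it is regular at $x=\zeta\in\mathbb C^*$ if and only if it is regular at $1/\bar\zeta$.

Fix a pole $\zeta$. We give $\mathbb K[y^{\pm1}]$ the topology in which an element is small when all its coefficients vanish to high order at $\zeta$. Let $\mathcal U$ be the group of matrices $\mathbf U\in SL_2(\mathbb K[y^{\pm1}])$ that satisfy $\mathbf U^\dagger\mathbf U=\mathbf I_2$ and have no poles in $\mathbb C^*\setminus\{\zeta,1/\bar\zeta\}$. We show that $\mathcal U$ is dense in $SL_2(\mathbb K[y^{\pm1}])$.

Given $l\ge1$, put $\gamma=\varepsilon(x-1/\bar\zeta)^l$ with $\varepsilon>0$ small. The Fejér–Riesz theorem gives $\alpha\in\mathbb C[x]$ with $\alpha\alpha^\star+\gamma\gamma^\star=1$. Modulo $(x-\zeta)^l$ we have $\gamma^\star\equiv0$ and $\alpha\alpha^\star\equiv1$, so

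$$\begin{pmatrix}\alpha&\gamma\\-\gamma^\star&\alpha^\star\end{pmatrix}\begin{pmatrix}\alpha^\star&\gamma\\-\gamma^\star&\alpha\end{pmatrix}\equiv\mathbf Y(2\alpha\gamma),\qquad \mathbf Y(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix}.$$

Consider the classes $r\in\mathbb C[x^{\pm1}]/(x-\zeta)^l$ for which $\mathbf Y(r)$ is congruent to a special unitary matrix over $\mathbb C[x^{\pm1}]$. They form an additive group. Conjugation by $\operatorname{diag}(e^{\mathrm i\theta}x^j,1)$ shows that this group is stable under multiplication by $e^{\mathrm i\theta}x^j$, so it is an ideal. It contains the unit $2\alpha\gamma$, so it is the whole ring. Since $l$ is arbitrary, the closure of $\mathcal U$ contains $\mathbf Y(r)$ for every $r\in\mathbb K$ that is regular at $\zeta$.

The function $b=(x-\zeta)/(1-\bar\zeta x)$ satisfies $b^\star b=1$. Hence $\mathcal U$ is normalized by the matrices $\operatorname{diag}(b^iy^j,1)$ with $i,j\in\mathbb Z$, and also by the exchange of the two coordinates. Its closure is therefore a group containing all elementary matrices. These generate $SL_2(\mathbb K[y^{\pm1}])$ because the ring is Euclidean. This proves the density.

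Now choose $\mathbf U\in\mathcal U$ such that $\mathbf{UP}$ is close to the identity. Then $\mathbf{UP}$ is a factor of $\mathbf G$ that is regular at $\zeta$, hence at $1/\bar\zeta$, and it has no new poles in $\mathbb C^*$. After finitely many such steps we obtain Eq. (8).

### 3.2 Two K3 surfaces and their periods

Let $m>0$, $\mu=m^2+4$ and $f=f_{2,m}$. We let $\Delta$ be one of

$$\Delta_2=f,\qquad\Delta_3=f(f+4),$$

which will serve for $d=2$ and $d=3$ respectively. From now on $X$ is the smooth surface $w^2=\Delta$ in $\mathbb C\times(\mathbb C^*)^2$.

The equation $(xyw)^2=x^2y^2\Delta$ extends $X$ to a double cover of $\mathbb P^1\times\mathbb P^1$, branched along a curve of bidegree $(4,4)$. For $c\in\{0,4\}$, the curve $xy(f+c)=0$ is smooth and meets the four boundary lines only at the four corners. Near the origin it reads $y=-x-(\mu+c)x^2+\dots$, and the other corners follow by symmetry.

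For $\Delta_2$ the branch curve is the curve with $c=0$ together with the four lines, and it has four ordinary triple points. For $\Delta_3$ it is the union of the two curves, and it has four tacnodes. All these singularities are simple, so the minimal resolution $\bar X\supset X$ is a K3 surface [20, Secs. III.7 and V.22]. Its holomorphic 2-form is

$$\Omega=\frac{dk_1\wedge dk_2}{w}=-\frac{dx\wedge dy}{xyw}.$$

The commuting involutions

$$\iota(w,x,y)=(-w,x,y),\qquad\tau(w,x,y)=(\bar w,1/\bar x,1/\bar y)$$

extend to $\bar X$ and preserve its orientation. They satisfy $\iota^*\Omega=-\Omega$ and $\tau^*\Omega=\bar\Omega$.

The fixed set of $\tau$ consists of the two tori $T_\pm$ given by $|x|=|y|=1$ and $\pm w>0$. As in Sec. 2, the points with $x=e^{\kappa_1}$, $y=e^{\kappa_2}$, $\kappa_j$ real and $f\ge0$ form a sphere $\Sigma$. On this sphere $\iota$ is a reflection and $\tau$ is a rotation by half a turn.

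Both $T_+$ and $\Sigma$ are totally real, so their self-intersections are minus their Euler characteristics. They meet only above $x=y=1$, and transversally. The form $\Omega$ is real and nowhere zero on both, and we use it to orient them. Thus

$$T_+\cdot T_+=0,\qquad\Sigma\cdot\Sigma=-2,\qquad T_+\cdot\Sigma=\epsilon\in\{\pm1\}.\tag{9}$$

The periods of $\Omega$ over these cycles, and their ratio, are

$$I_T=\int_{[-\pi,\pi]^2}\frac{d^2k}{\sqrt\Delta},\qquad I_\Sigma=2\int_{f>0}\frac{d^2\kappa}{\sqrt\Delta},\qquad\nu(m)=\frac{I_\Sigma}{I_T}.\tag{10}$$

We write $\nu_2$ and $\nu_3$ for the two cases. Substitute $2\sinh(\kappa_j/2)=m\hat t_j$, where $(\hat t_0,\hat t_1,\hat t_2)$ lies on the unit sphere. For $\Delta_2$ this gives

$$I_\Sigma=m\int_{S^2}\frac{dA}{\sqrt{(1+m^2\hat t_1^2/4)(1+m^2\hat t_2^2/4)}}.\tag{11}$$

For $\Delta_3$ the integrand has the extra factor $(4+m^2\hat t_0^2)^{-1/2}$. In both cases $I_T\ge4\pi^2/(m^2+12)$. Therefore $\nu(m)$ is continuous and positive, and tends to zero as $m\to0$.

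### 3.3 From periods to matrices

We can now state the key step. *If $\nu(m)=p/q$ with $p,q$ positive integers and $p$ odd, there is a $2\times2$ matrix $\mathbf A$ over $R$ with*

$$\mathbf A^\dagger=\mathbf A,\qquad\mathbf A^2=\Delta\,\mathbf I_2.\tag{12}$$

To show this, consider the integral class $v=pT_+-q\Sigma$, where we identify homology and cohomology by Poincaré duality. The period of $\Omega$ over $v$ vanishes, so $v$ is of type $(1,1)$. By the Lefschetz theorem on $(1,1)$-classes, $v=c_1(\mathcal L)$ for an algebraic line bundle $\mathcal L$ on $\bar X$.

Since $\tau^*v=v$, the holomorphic bundle $\overline{\tau^*\mathcal L}$ has Chern class $-v$. A line bundle on a K3 surface is determined by its Chern class, so $\overline{\tau^*\mathcal L}\otimes\mathcal L$ is trivial. A trivialization is a family of non-degenerate pairings

$$\langle\cdot,\cdot\rangle_\xi:\mathcal L_{\tau\xi}\times\mathcal L_\xi\to\mathbb C,\qquad\xi\in\bar X,$$

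antilinear in the first argument. The family $(u,u')\mapsto\overline{\langle u',u\rangle_{\tau\xi}}$ is another trivialization, so it is a constant multiple of the first. This operation is an antilinear involution, so the constant has modulus one. After rescaling by a phase we have

$$\langle u,u'\rangle_\xi=\overline{\langle u',u\rangle_{\tau\xi}}.\tag{13}$$

On $T_\pm$ the pairing is then a Hermitian form on a line, with a constant sign $\epsilon_\pm$.

We claim that these two signs are opposite. Choose nowhere vanishing continuous sections $u_\pm$ of $\mathcal L$ on the hemispheres $\pm w\ge0$ of $\Sigma$. The function $\varphi_\pm(\xi)=\epsilon_\pm\langle u_\pm(\tau\xi),u_\pm(\xi)\rangle$ has no zeros, is positive at the pole, and satisfies $\varphi_\pm(\tau\xi)=\overline{\varphi_\pm(\xi)}$. Its continuous square root that is positive at the pole has the same symmetry. Dividing $u_\pm$ by this root, we may assume that $\varphi_\pm=1$.

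On the equator write $u_-=gu_+$. Then

$$\overline{g(\tau\xi)}\,g(\xi)=\epsilon_+\epsilon_-.$$

If the signs were equal, $g/|g|$ would be invariant under half a turn and would have even winding number. But this winding number is, up to sign, the degree $v\cdot\Sigma=\epsilon p+2q$, which is odd. This proves the claim. Changing the overall sign if necessary, we may take $\epsilon_\pm=\pm1$.

Let $\mathcal M$ be the module of algebraic sections of $\mathcal L$ over $X$. It is an invertible module over the coordinate ring $R\oplus Rw$ of $X$, so it is projective of rank two over $R$. Finitely generated projective modules over Laurent polynomial rings over a field are free [21], so $\mathcal M$ is free over $R$.

For $u,u'\in\mathcal M$, the function $\langle u(\tau\xi),u'(\xi)\rangle$ belongs to $R\oplus Rw$. We define $G(u,u')\in R$ to be its coefficient of $w$. By Eq. (13), $G$ is a Hermitian form, and multiplication by $w$ is self-adjoint for it.

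The form $G$ is unimodular. Indeed, the pairing is perfect over $R\oplus Rw$, and the functional "coefficient of $w$" generates $\operatorname{Hom}_R(R\oplus Rw,R)$ as a module over that ring.

The form $G$ is also positive definite on the unit torus. At a point with preimages $\xi_\pm\in T_\pm$, the fibre of $\mathcal M$ is $\mathcal L_{\xi_+}\oplus\mathcal L_{\xi_-}$, and

$$G(u,u)=\frac{\langle u,u\rangle_{\xi_+}-\langle u,u\rangle_{\xi_-}}{2\sqrt\Delta},$$

which is positive definite because $\epsilon_\pm=\pm1$.

By Eq. (8), $\mathcal M$ has a basis that is orthonormal for $G$. The matrix $\mathbf A$ of multiplication by $w$ in this basis satisfies Eq. (12).

## 4. Exact Dirac equation on lattices of dimension $d\ge3$

### 4.1 The cubic lattice

By the intermediate value theorem, there are arbitrarily small $m>0$ for which $\nu_3(m)=1/q$ with $q$ a positive integer. We fix such an $m\le m_0$ and put $f=f_{2,m}$. Eq. (12) provides a Hermitian matrix $\mathbf A$ with $\mathbf A^2=[(f+2)^2-4]\mathbf I_2$. The matrices

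$$\mathbf S=\tfrac12(f+2+\mathbf A),\qquad\mathbf S^{-1}=\tfrac12(f+2-\mathbf A)$$

are then inverse to each other and positive definite on the unit torus. By Eq. (8), $\mathbf S=\mathbf P^\dagger\mathbf P$ with $\mathbf P\in GL_2(R_2)$.

We now replace the incidence operator $z_3-1$ of the third direction by

$$\mathcal B=z_3\mathbf P^\dagger-\mathbf P^{-1}.\tag{14}$$

It satisfies

$$\mathcal B\mathcal B^\dagger=\mathbf S+\mathbf S^{-1}-(z_3+z_3^{-1})\mathbf I_2=f_{3,m}\mathbf I_2.$$

Since $\mathcal B$ is square and the right-hand side is a non-zero scalar, also $\mathcal B^\dagger\mathcal B=f_{3,m}\mathbf I_2$. We define

$$\mathcal D=\begin{pmatrix}0&\mathcal B\\\mathcal B^\dagger&0\end{pmatrix},\qquad\beta=\begin{pmatrix}\mathbf I_2&0\\0&-\mathbf I_2\end{pmatrix},\qquad\mathcal H=\mathcal D+\sqrt{m_0^2-m^2}\;\beta.\tag{15}$$

As $\{\mathcal D,\beta\}=0$, we obtain $\mathcal H^2=f_{3,m_0}\mathbf I_4$. Together with Sec. 2.1, this proves that $n_3(m_0)=4$.

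The cubic lattice has three links per node, so we can read the four components as the topological spinor $(\phi,\chi_{(x)},\chi_{(y)},\chi_{(z)})$. The Hodge Laplacian $\mathbf L_{[1]}$ of the cubical complex acts as the graph Laplacian on the links of each direction [7,8]. Therefore

$$\mathcal H^2=\begin{pmatrix}\mathbf L_{[0]}&0\\0&\mathbf L_{[1]}\end{pmatrix}+m_0^2.$$

The full Hodge Laplacian appears here, although no signal is placed on squares or cubes. The matrix $\beta$ splits the spinor into two equal halves. In Ref. [1] it separates nodes from links, and it is this imbalance that forces the flat bands.

In dimension $d$ the node–link spinor has $d+1$ components per node. This number is a multiple of $2^{\lceil d/2\rceil}$ only for $d=1$ and $d=3$. For $d=1$ the Hamiltonian of Ref. [1] is already exact. This completes the proof of (II).

### 4.2 Lattices of arbitrary dimension

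Write $d=3a+b$ with $b\in\{0,1,2\}$, and choose $m$ as above with $am^2\le m_0^2$. To each of the $a$ triples of directions we assign a copy $(\mathcal D_i,\beta_i)$ of the pair in Eq. (15). To each remaining direction $j$ we assign the analogous $2\times2$ pair with $\mathcal B=z_j-1$. We set

$$\mathcal H=\sum_{i=1}^{a+b}\beta_1\otimes\dots\otimes\beta_{i-1}\otimes\mathcal D_i\otimes\mathbf I\otimes\dots\otimes\mathbf I+\sqrt{m_0^2-am^2}\;\beta_1\otimes\dots\otimes\beta_{a+b}.\tag{16}$$

The terms are Hermitian and anticommute pairwise, and their squares add up to $f_{d,m_0}$. The size of $\mathcal H$ is $4^a2^b=2^{\lceil2d/3\rceil}$. This completes the proof of (I).

### 4.3 An explicit Hamiltonian of short range

For large enough masses a solution can be written in closed form. Let

$$\begin{aligned}h_1&=2^{1/4}\sin k_1\,(\sqrt2-\cos k_2),\\ h_2&=2^{1/4}\sin k_2\,(\sqrt2-\cos k_1),\\ h_3&=2^{1/4}\left(\sqrt2\cos k_1\cos k_2-\cos k_1-\cos k_2-1/\sqrt2\right).\end{aligned}\tag{17}$$

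We use the polynomial identity

$$(2-u^2)(2-v)^2+(2-v^2)(2-u)^2+2(uv-u-v-1)^2=18-4u-4v.$$

Putting $u=\sqrt2\cos k_1$ and $v=\sqrt2\cos k_2$, and multiplying by $\sqrt2/4$, we find

$$h_1^2+h_2^2+h_3^2=f_{2,m_*},\qquad m_*^2=9/\sqrt2-4.$$

Thus $\mathbf h\cdot\boldsymbol\sigma$, with $\boldsymbol\sigma$ the Pauli matrices, is an exact two-component Hamiltonian of mass $m_*$ on the square lattice.

For any $m_0\ge m_*$, define $\theta\ge0$ by $4\sinh^2\theta=m_0^2-m_*^2$. Then

$$\mathcal H=\begin{pmatrix}\mathbf h\cdot\boldsymbol\sigma&(e^{\theta}z_3-e^{-\theta})\mathbf I_2\\(e^{\theta}z_3^{-1}-e^{-\theta})\mathbf I_2&-\mathbf h\cdot\boldsymbol\sigma\end{pmatrix}\tag{18}$$

is an exact four-component Hamiltonian on the cubic lattice. It couples only nearest and next-nearest neighbours.

## 5. Exact Dirac equation on the square lattice

By (I), $n_2(m)$ equals 2 or 4. By Eq. (12), it equals 2 whenever $\nu_2(m)=p/q$ with $p$ odd. We now prove the converse and then evaluate $\nu_2$. Throughout this section $\Delta=f_{2,m}$.

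### 5.1 Necessity of the period condition

Let $W\subset H^2(\bar X,\mathbb R)$ be the subspace on which $\iota^*=-1$ and $\tau^*=1$. We first compute its dimension.

Resolving each triple point of the branch curve takes four blow-ups, so $\bar X/\iota$ is $\mathbb P^1\times\mathbb P^1$ blown up sixteen times [20, Sec. III.7]. Its second Betti number is 18, while that of $\bar X$ is 22. The trace of $\iota^*$ on $H^2$ is therefore $18-4=14$.

The fixed set of $\tau$ consists of two tori, and that of $\tau\iota$ is empty. By the Lefschetz fixed point formula, both maps have trace $-2$ on $H^2$. Hence

$$\dim W=\tfrac14(22-14-2+2)=2.$$

The classes $\operatorname{Re}\Omega$ and $\Sigma$ lie in $W$. So does $T_+$, because $T_++\iota_*T_+$ bounds the preimage of the solid torus $|x|\le1$, $|y|=1$. By Eq. (9), $T_+$ and $\Sigma$ are independent, so they span $W$. Matching the two periods gives

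$$\operatorname{Re}\Omega=(\epsilon I_\Sigma+2I_T)\,T_++\epsilon I_T\,\Sigma.\tag{19}$$

Now let $\mathcal H$ be an exact two-component Hamiltonian. The algebraic line bundle $\mathcal E$ of Eq. (6) extends to $\bar X$, by taking the closure of a divisor. Its degree $C$ on $T_+$ is the Chern number of the positive band.

Its degree $D$ on $\Sigma$ is odd. Indeed, by Sec. 2.1 the map $\Sigma\to\mathbb{CP}^1=S^2$ given by $\xi\mapsto\mathcal E_\xi$ sends antipodal points to antipodal points, and such a map has odd degree by Borsuk's theorem.

The class $c_1(\mathcal E)$ is orthogonal to $\operatorname{Re}\Omega$, so Eq. (19) gives

$$\nu_2(m)\,C=-D-2\epsilon C.\tag{20}$$

The right-hand side is an odd integer. Hence $C\ne0$, the ratio $\nu_2(m)=p/q$ in lowest terms has $p$ odd, and $C$ is an odd multiple of $q$. The negative band has Chern number $-C$.

### 5.2 Evaluation of the periods

The square lattice has $\binom{2j}{j}^2$ closed walks of length $2j$ from a given node. Expanding the integrand of $I_T$ in powers of $1/\mu$ therefore gives

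$$I_T=\frac{4\pi^2}{\sqrt\mu}\sum_{j\ge0}\frac{(4j)!}{(j!)^4}\frac1{(16\mu^2)^j}=\frac{4\pi^2}{\sqrt\mu}\;{}_3F_2\!\left(\tfrac14,\tfrac12,\tfrac34;1,1;\frac{16}{\mu^2}\right).$$

For $0<s<\sqrt2-1$ we have the classical identity [22, Ch. 5]

$${}_3F_2\!\left(\tfrac14,\tfrac12,\tfrac34;1,1;\frac{16s^2(1-s^2)^2}{(1+s^2)^4}\right)=(1+s^2)\left(\frac{2K(s)}\pi\right)^2.$$

We relate $m$ to $s$ as in Eq. (4), which can be written $m=\rho^{1/2}-2\rho^{-1/2}$ with $\rho=1/s-s$. This is an analytic diffeomorphism from $s\in(0,1)$ to $m\in\mathbb R$, and it gives $\mu=(1+s^2)^2/[s(1-s^2)]$. Hence for $m>0$ the period $I_T$ equals

$$J(m)=16\sqrt{s(1-s^2)}\,K(s)^2,\tag{21}$$

a function that is analytic on the whole real line.

The substitution $s\to(1-s)/(1+s)$ sends $\rho$ to $4/\rho$, and so $m$ to $-m$. Landen's transformation $K\big(\tfrac{1-s}{1+s}\big)=\tfrac{1+s}2K'(s)$ then gives

$$J(-m)=8\sqrt{s(1-s^2)}\,K'(s)^2.\tag{22}$$

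It remains to relate $J(-m)$ to $I_\Sigma$. Let $\varrho(u)$ be the average over the angle $\vartheta$ of $[(1-\frac u4\cos^2\vartheta)(1-\frac u4\sin^2\vartheta)]^{-1/2}$, which is analytic for $|u|<4$. In Eq. (10) we use polar coordinates for the variables $2\sin(k_j/2)$ and $2\sinh(\kappa_j/2)$. For small $m>0$ this gives

$$I_T=\pi\int_0^1\frac{\varrho(u)\,du}{\sqrt{m^2+u}}+r(m^2),\qquad\frac{I_\Sigma}2=\pi\int_{-m^2}^0\frac{\varrho(u)\,du}{\sqrt{m^2+u}}.$$

Here $r$ is the contribution of the region $\sum_j4\sin^2(k_j/2)>1$, and it is analytic near zero. The sum is

$$I_T+\frac{I_\Sigma}2=2\pi\int_0^{\sqrt{1+m^2}}\varrho(v^2-m^2)\,dv+r(m^2),$$

which is an analytic function of $m^2$.

By Eq. (11), $I_\Sigma$ extends to an odd analytic function of $m\in\mathbb R$. The analytic function $J+I_\Sigma/2$ is even near zero, and therefore everywhere. Thus $J(-m)=J(m)+I_\Sigma(m)$, and Eqs. (21) and (22) give

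$$1+\nu_2(m)=\frac{K'(s)^2}{2K(s)^2}.\tag{23}$$

This completes the proof of (III).

Since $K'/K$ decreases strictly from $\infty$ to $\sqrt2$ on $(0,\sqrt2-1)$, the function $\nu_2$ is an increasing homeomorphism of $(0,\infty)$. The masses that allow two components therefore form a dense countable set. The simplest case $p=q=1$ has $K'/K=2$, that is $s=3-2\sqrt2$. It gives $m^2=9/\sqrt2-4$, in agreement with the explicit solution (17).

## 6. Conclusions

In this work we have shown that the relativistic dispersion relation of the topological Dirac equation can hold on every band with a spinor smaller than the full set of cochains. For every positive mass, the $2^d$ components of the known exact Hamiltonians can be reduced by the factor $2^{\lfloor d/3\rfloor}$. The minimum is now determined for all positive masses when $d\le3$, and for all transcendental masses when $d=4$ or $d=6$. On the cubic lattice it is attained by the undoubled topological spinor on nodes and links.

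The smaller spinor has a cost. The hopping range is finite and independent of the size of the lattice, but it depends on the mass, and we have no bound on it as $m_0\to0$. The construction also singles out one direction in each triple, although the spectrum has the full symmetry of the lattice.

Several questions remain open. Our arguments do not cover $m_0=0$, and we do not know whether four components suffice in that case on the cubic lattice. For $d=5$ and $d\ge7$ the upper and lower bounds differ even for transcendental masses. It would also be interesting to determine the smallest exact spinor on other periodic networks.

## Data and code availability

All results are analytical. No data or code were used.
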